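# Covering a convex body by cylinders: a proof by Cavalieri's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezdek and Litvak proved that cylinders covering a convex body in $\mathbb R^d$ have total relative cross-section at least $1/d$, and at least $1$ if the body is an ellipsoid. Their proof uses the Rogers–Shephard inequality for the first bound and a singular density for the second. We give a half-page proof of both bounds that uses neither and quotes no theorem beyond Cavalieri's principle. The first bound comes from one inclusion of sets, and the second from the area of an annulus.

## 1. The theorem and its history

Let $d\ge2$. A *convex body* is a compact convex set with non-empty interior. We write $|X|$ for Lebesgue measure in the dimension appropriate to $X$, and $\|x\|$ for the Euclidean norm.

A *cylinder* in $\mathbb R^d$ is a set $C=B+\ell$, where $\ell$ is a line through the origin and the base $B\subset\ell^\perp$ is measurable. Let $P$ be the orthogonal projection onto $\ell^\perp$. The cross-sectional volume of $C$ relative to $K$ is
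$$\operatorname{crv}_K(C)=\frac{|B|}{|PK|}.$$

**Theorem 1** (Bezdek and Litvak [BL1, Theorem 3.1]). *Let the cylinders $C_1,\dots,C_N$ cover a convex body $K\subset\mathbb R^d$. Then:*

*(a) $\sum_i\operatorname{crv}_K(C_i)\ge 1/d$.*

*(b) If $K$ is an ellipsoid, then $\sum_i\operatorname{crv}_K(C_i)\ge 1$.*

### Previous work

Bang [Ba] asked whether cylinders covering a convex body in $\mathbb R^3$ must have total base area at least half the area of its smallest projection. Theorem 1 gives one third. A recent preprint [O] reports that one half fails for the regular tetrahedron.

For planks, Bakaev and Yehudayoff [BY] proved that the total relative width is at least $2/(1+\sqrt d)$. This improves (a) for strips in the plane, but does not apply to cylinders when $d\ge3$.

The simplest proof of Theorem 1 that I know of is the original one, whose method is reused in [BL2].

- For (a), it quotes the section–projection inequality of Rogers and Shephard [RS] in the case of one-dimensional sections. The usual proof of that case takes a longest chord in the given direction. It bounds the parallel chords from below in terms of the gauge function of $PK$, and then integrates this bound over $PK$.
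- For (b), it reduces to the unit ball, introduces the density $(1-\|x\|^2)^{-1/2}$, and evaluates its improper integrals along lines.

### What is new

The contribution is the proof in Section 2. It gives both constants in every dimension, for arbitrary measurable bases. As in [BL1], we bound the share of a test set that one cylinder can cover and then add up the shares. The simplification is in the two estimates of that share.

- In (a), we compare the volumes of the two sides of $K+tI\subset(1+t)K$, where $I$ is any chord. This replaces the Rogers–Shephard theorem together with its proof. There is no extremal chord, gauge function or radial integration.
- In (b), we use the ordinary volume of a spherical shell. The density and its improper integrals are replaced by subtracting the areas of two discs.

The argument for (a) also gives a bound for non-convex sets, for which the Rogers–Shephard inequality is false. This is Proposition 2, which I have not found in the literature.

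Both underlying ideas are classical. The comparison in (a) is the simplest instance of Minkowski's monotonicity of mixed volumes (see [S, Section 5.1]). The chord bound it yields is the case of [RS] that [BL1] quotes.

The shell in (b) is a solid form of Archimedes' hat-box theorem, which Moese and Tarski applied to strips covering a disc (see [V, Section 2]). Akopyan, Karasev and Petrov [AKP] used surface measure on the sphere for cylinders ruled by planes. The density of [BL1] is, up to a constant, the projection of surface measure from the sphere in $\mathbb R^{d+1}$. None of these results is assumed below.

## 2. Proof of Theorem 1

We use Cavalieri's principle, that is, Fubini's theorem for sets: volume is the integral of the measures of parallel sections.

### (a) Sweep the body along a chord

Let $C=B+\ell$ be a cylinder, and let $I$ be any chord of $K$ parallel to $\ell$. For $t>0$, convexity gives
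$$K+tI\subset K+tK=(1+t)K.$$
Up to a translation, $K+tI$ is obtained from $K$ by lengthening every chord parallel to $\ell$ by $t|I|$. Taking volumes, we get
$$|K|+t\,|I|\,|PK|\le(1+t)^d\,|K|.$$
Subtract $|K|$, divide by $t$ and let $t\to0$. This gives $|I|\le d|K|/|PK|$.

The set $K\cap C$ consists of such chords lying over $B$, so
$$\frac{|K\cap C|}{|K|}\le \frac{d\,|B|}{|PK|}=d\,\operatorname{crv}_K(C).\tag{1}$$
For cylinders that cover $K$, the left-hand sides add up to at least $1$. This proves (a).

### (b) Slice a spherical shell

We may assume that $K$ is the unit ball. Indeed, an invertible affine map sends parallel lines to parallel lines. It therefore induces an affine bijection between the hyperplanes that parametrize them, and this bijection multiplies $|B|$ and $|PK|$ by the same factor.

Fix $0<r<1$ and consider the shell
$$S=\{z\in\mathbb R^{d+1}: r\le\|z\|\le1\}\subset K\times\mathbb R.$$
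Given a cylinder $C=B+\ell$, slice $S$ by the parallel planes $(y+\ell)\times\mathbb R$, where $y\in\ell^\perp$. The plane over $y$ is at distance $\|y\|$ from the origin.

If $\|y\|\le r$, that is, if $y\in rPK$, then by Pythagoras the slice is an annulus of area
$$\pi(1-\|y\|^2)-\pi(r^2-\|y\|^2)=\pi(1-r^2).$$
If $\|y\|>r$, the slice is empty or is a disc of area $\pi(1-\|y\|^2)<\pi(1-r^2)$. Hence
$$\frac{|S\cap(C\times\mathbb R)|}{|S|}\le\frac{\pi(1-r^2)\,|B|}{\pi(1-r^2)\,|rPK|}=\frac{\operatorname{crv}_K(C)}{r^{d-1}}.\tag{2}$$

The sets $C_i\times\mathbb R$ cover $S$, so the left-hand sides add up to at least $1$. Thus $\sum_i\operatorname{crv}_K(C_i)\ge r^{d-1}$. Letting $r\to1$ proves (b). $\qquad\blacksquare$

## 3. A by-product: sets that are not convex

This section is not needed for Theorem 1. The only essential use of convexity in (a) was the identity $K+tK=(1+t)K$. Without it, the same argument gives the following.

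**Proposition 2.** *Let the cylinders $C_1,\dots,C_N$ cover a compact set $K\subset\mathbb R^d$ of positive volume. Then for every $t>0$,*
$$\sum_i\operatorname{crv}_K(C_i)\ge\frac{t\,|K|}{|K+tK|-|K|}.$$
*In particular, if $|K+K|\le\sigma|K|$, then the sum is at least $1/(\sigma-1)$.*

*Proof.* Non-empty compact sets $X,Y\subset\mathbb R$ satisfy $|X+Y|\ge|X|+|Y|$. This holds because $X+Y$ contains $X+\min Y$ and $\max X+Y$, and these two sets share only one point.

Let $C=B+\ell$ be a cylinder, and let $I$ be a non-empty section of $K$ by a line parallel to $\ell$. Apply the inequality above to $tI$ and each non-empty section of $K$ parallel to $\ell$. Distinct sections give sums lying on distinct parallel lines, so
$$|K+tK|\ge|K+tI|\ge|K|+t\,|I|\,|PK|.$$

Put $\Delta=|K+tK|-|K|$. Since $|K|>0$, we have $|PK|>0$ and some section $I$ has positive length. Hence $\Delta>0$.

Every section has length at most $\Delta/(t|PK|)$, so
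$$|K\cap C|\le\frac{\Delta}{t}\,\operatorname{crv}_K(C).$$
Summing over the cover proves the proposition. $\qquad\blacksquare$

For convex $K$, the bound in Proposition 2 equals $t/((1+t)^d-1)$, which tends to $1/d$ as $t\to0$.

**Remarks on scope.** Inequalities (1) and (2) concern one cylinder at a time, so Theorem 1 also holds for countable covers. If every point of $K$ is covered at least $m$ times, they give the bounds $m/d$ and $m$ found in [BL2].

A separate remark in [BL1] obtains the bound $1/\binom dk$ for cylinders ruled by $k$-dimensional flats, using the general Rogers–Shephard inequality. That variant is not part of their Theorem 3.1, and I claim no simplification of it for $k>1$.

## References

[AKP] A. Akopyan, R. Karasev and F. Petrov, *Bang's problem and symplectic invariants*, arXiv:1404.0871.

[Ba] T. Bang, *A solution of the "plank problem"*, Proc. Amer. Math. Soc. 2 (1951), 990–993.

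[BL1] K. Bezdek and A. E. Litvak, *Covering convex bodies by cylinders and lattice points by flats*, J. Geom. Anal. 19 (2009), 233–243; arXiv:0903.4842.

[BL2] K. Bezdek and A. E. Litvak, *Packing convex bodies by cylinders*, arXiv:1507.05115.

[BY] E. Bakaev and A. Yehudayoff, *A note on the affine plank conjecture*, arXiv:2602.20290.

[O] OpenAI, *Finite angular cylinder covers below the half-area bound*, preprint, September 2026, github.com/openai/math.

[RS] C. A. Rogers and G. C. Shephard, *Convex bodies associated with a given convex body*, J. London Math. Soc. 33 (1958), 270–281.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[V] W. Verreault, *Plank theorems and their applications: a survey*, arXiv:2203.05540.
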